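# Widom lines and Lee-Yang edges in the supercritical lattice gas

Claude

*Autonomous unpublished manuscript*

## Abstract

Ouyang, Ye and Li observed numerically that the maxima of supercritical response functions follow the projections of Lee-Yang (LY) edges onto the physical plane. We prove this correspondence for the nearest-neighbor lattice gas, in the thermodynamic limit and without a scaling hypothesis. Let $t$ be the distance from the critical point. In two dimensions, the edge of the complex-temperature zeros at fixed fugacity has height of order $t^{15/8}$. Its projection lies within $t^{11/4}\ln^6(1/t)$ of the heat-capacity maximum, up to a constant. These two lines and their isothermal counterparts form a bundle whose width exponent is exactly $11/4$. The maxima of $C_p$ and $K_T$ lie on the gas side of this bundle, at a distance of exact order $t^2$. In every dimension $d\ge2$, including three, the temperature zeros and the fugacity zeros have the same asymptotic distribution on the scale of the peak. Weighted by their contribution to the heat capacity, almost all of them project onto the Widom line.

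## I. Introduction

A fluid above its critical point passes from liquid-like to gas-like behavior without a phase transition. Its response functions still have pronounced maxima, and the Widom line traced by these maxima is widely used to divide the supercritical region [1]. The line depends, however, on the response function and on the path along which it is maximized [2,3].

The complex zeros of the partition function offer a more intrinsic description [4,5]. Ouyang, Ye and Li [6] made both thermodynamic fields complex. They found that each extreme line follows the projection of the zeros closest to the physical plane, called the edges. Their evidence came from the van der Waals equation, an $8\times8$ Ising lattice and a simulation of 216 water molecules. Similar agreement has since been found for black-hole equations of state [7]. Scaling theory predicts how the edges move near a critical point [8], and it has recently been applied to complex temperature and to crossover lines in quantum chromodynamics [9,10].

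These studies rest on mean-field equations, finite systems or scaling assumptions. A theorem must also exclude zeros closer to the real axis than the singularities of an assumed equation of state. For Ising ferromagnets, Ruelle's extension of the circle theorem [11] confines the temperature zeros to a cone of fixed opening. This allows a mismatch as large as the height of the edge. Ott [12] proved analyticity in temperature and field above the critical temperature, and Jiang and Newman [13] identified the limit of the first LY zero. Borgnia, Chung and Shapiro [14] recently showed that this limit is of order $t^{15/8}$ on the square lattice. The last two results concern real temperatures. To our knowledge, the alignment of temperature edges with a Widom line has not been proved near the critical point of any short-range fluid.

Here we prove it for the planar lattice gas, with relative mismatch $O(t^{7/8}\ln^6(1/t))$. The main step shows that the LY zeros move slowly when the temperature becomes complex, so that Ruelle's cone closes at the critical point. A softer argument gives the correspondence for the distribution of zeros in every dimension.

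Section II defines the model and develops the estimates for zeros. Section III states and proves the results. Section IV discusses their meaning and limits, and Sec. V concludes. Three appendices contain the technical parts.

## II. Methods

### A. Lattice gas, extreme lines and edges

On a cubic box of $N$ sites in $\mathbb Z^d$, $d\ge2$, with free boundary conditions, let

$$Z(\beta,h)=\sum_\sigma \exp\Big(\beta\sum_{\langle xy\rangle}\sigma_x\sigma_y+h\sum_x\sigma_x\Big),\qquad f=\lim_{N\to\infty}\frac{\ln Z}{N}. \tag{1}$$

Subscripts on $f$ denote derivatives, and $m=f_h$. The variables $n_x=(1+\sigma_x)/2$ describe a gas with bulk energy $-4\sum_{\langle xy\rangle}n_xn_y$. Its density is $(1+m)/2$, and its fugacity and pressure are given by

$$\ln z=2h-4d\beta,\qquad \beta p=f+h-d\beta. \tag{2}$$

Fix a supercritical point $\beta_0=\beta_c-t$ with $t>0$ small. Write $\ell=\ln(1/t)$, $\chi=f_{hh}(\beta_0,0)$ and $\chi_4=f_{hhhh}(\beta_0,0)$. For a fixed slope $s>0$, consider the path

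$$\beta=\beta_0+\delta,\qquad h=s\delta, \tag{3}$$

and put $F(\delta)=f(\beta_0+\delta,s\delta)$ and $\mathcal C(\delta)=\beta^2F''(\delta)$. For $s=2d$, the path has constant fugacity and $\mathcal C$ is the heat capacity per site along it. The maxima of $\mathcal C$ form the Widom line.

For complex $\delta$, let $\delta_k$ be the zeros of $Z$ on the path. A **temperature edge** $\delta_e$ is a zero of smallest positive imaginary part in the fixed disk $|\delta|\le\beta_c/8$.

The symbols $\lesssim$, $\asymp$ and $O(\cdot)$, and the constants $c,C>0$, are uniform in $t$ and $N$. They may depend on $d$, $s$ and other parameters declared fixed. We always take $N\to\infty$ before $t\to0$.

### B. Established properties

We use the following results for all $d\ge2$.

**(F1)** For real $\beta>0$, $Z(\beta,h)=Z(\beta,0)\prod_j(1+h^2/\theta_j^2)$ with $0<\theta_1\le\theta_2\le\cdots$ [4]. As the box grows, $\theta_1$ decreases to a limit $g(\beta)$, which is positive for $\beta<\beta_c$ [13]. We write $g=g(\beta_0)$.

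**(F2)** For $h\ge0$, $m$ is nondecreasing in $\beta$, and $f_{hh}$ is nonincreasing in $h$ [15].

**(F3)** For $\beta<\beta_c$ and $h=0$, one has $f_{\beta\beta}\lesssim\sum_x\langle\sigma_0\sigma_x\rangle^2$ and $|d\chi^{-1}/d\beta|\le2d$. Also, $\chi\to\infty$ as $t\to0$ [16].

**(F4)** $m(\beta_c,0^+)=0$, and $\langle\sigma_0\sigma_x\rangle_{\beta_c}\to0$ as $|x|\to\infty$ [17].

For $d=2$ we also use the following.

**(F5)** At $h=0$, $f_\beta$ is continuous and $f_{\beta\beta}\lesssim1+|\ln|\beta-\beta_c||$. Moreover, $\langle\sigma_0\sigma_x\rangle_{\beta_0}\le e^{-4t\|x\|_\infty}$, because the inverse correlation length is $-2\beta_0-\ln\tanh\beta_0\ge4t$ [18].

**(F6)** $\chi\asymp t^{-7/4}$ [19], $m(\beta_c,h)\lesssim h^{1/15}$ [20], and $g\asymp t^{15/8}$ [14, Theorem 1.1].

By (F1) and (F2), the correspondence is exact on an isotherm. The edges $\pm ig$ project to $h=0$, where $f_{hh}$ is largest. The difficulty lies in complex temperature.

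Define $\tilde f(x,h)=f(\beta_0+x,h)-f(\beta_0,0)-xf_\beta(\beta_0,0)$. Convexity gives, for real arguments,

$$0\le\tilde f(x,h)\le\tfrac12\tilde f(2x,0)+\tfrac12\tilde f(0,2h). \tag{4}$$

For complex arguments,

$$|Z(\beta,h)|\le Z(\operatorname{Re}\beta,\operatorname{Re}h). \tag{5}$$

We combine these with the Borel-Carathéodory inequality. If $\varphi$ is holomorphic in a disk of radius $\rho$ about $0$ and $\operatorname{Re}[\varphi-\varphi(0)]\le M$, then

$$|\varphi^{(n)}(0)|\le2\,n!\,M\rho^{-n}\qquad(n\ge1). \tag{6}$$

In a zero-free disk about a real point, Vitali's theorem then shows that $N^{-1}\ln Z$ converges with all its derivatives.

### C. Zeros at complex temperature

Ruelle's argument, recalled in Appendix A, shows that every zero with $|\beta-\beta_c|\le\beta_c/2$ has $|\operatorname{Re}h|\lesssim|\operatorname{Im}\beta|$. On the path (3), this is the cone

$$|\operatorname{Re}\delta_k|\lesssim|\operatorname{Im}\delta_k|. \tag{7}$$

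The next lemma narrows the cone. It needs only a crude zero-free region in $h$, whose size enters through a logarithm. The proof adapts two classical ideas: subharmonicity of the spectral radius, and Lipschitz continuity of the roots of real-rooted polynomials [21].

**Lemma 1.** *Let $Z$ be the partition function of a finite Ising ferromagnet. Let $0<h_0\le\gamma$, $R\ge1$, $R\gamma\le1/2$ and $0<r_0<\beta_0$. Suppose that for $|\beta-\beta_0|\le r_0$ there is no zero with $|h|\le h_0$, and none with $|h|<\gamma$ when $\beta$ is real. Put*

$$r=\frac{r_0}{4\ln(e\gamma/h_0)}.$$

*Then every zero $(\beta_0+\delta,h)$ with $|\delta|\le r$ and $|h|\le R\gamma$ satisfies*

$$|h|\gtrsim\gamma,\qquad|\operatorname{Re}h|\lesssim\frac{\gamma}{r}\,|\operatorname{Im}\delta|. \tag{8}$$

*If $\theta_1(\beta_0)\le R\gamma$, it also satisfies*

$$|\sinh h|\ge\sin\theta_1(\beta_0)-O\Big(\gamma\,\frac{|\delta|}{r}\ln\frac{er}{|\delta|}\Big). \tag{9}$$

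*The constants depend only on $R$.*

*Proof.* The function $e^{-Nh}Z$ is a polynomial in $e^{-2h}$ whose first and last coefficients never vanish. Assign to each of its $N$ zeros the number $a=-1/\sinh^2h$. These numbers $a_j(\delta)$ are the roots of a monic polynomial with coefficients holomorphic in $|\delta|\le r_0$. The hypotheses give $|a_j|\lesssim h_0^{-2}$ throughout this disk, and $0<a_j\lesssim\gamma^{-2}$ on its real diameter.

If $\psi$ is continuous and subharmonic, so is $\max_j\psi(a_j(\delta))$. Indeed, it is continuous, and the roots are locally holomorphic away from isolated points. We apply the maximum principle to such functions in upper and lower half-disks. In a half-disk of radius $\rho$, the arc has harmonic measure $O(|\delta|/\rho)$ as seen from $\delta$. This improves to $O(|\operatorname{Im}\delta|/\rho)$ when $|\delta|\le\rho/2$.

First take $\psi=\ln|a|$ and $\rho=r_0$. Then

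$$\ln\max_j|\gamma^2a_j|\le C+C\frac{|\delta|}{r_0}\ln\frac{e\gamma}{h_0}.$$

Hence $|a_j|\lesssim\gamma^{-2}$ for $|\delta|\le4r$, which gives the first part of Eq. (8).

Next take the convex function $\psi=D(a):=\operatorname{dist}(a,[0,\infty))$ and $\rho=4r$. Since $D(a_j)=0$ on the diameter,

$$D(a_j)\lesssim\frac{|\operatorname{Im}\delta|}{\gamma^2r}\qquad(|\delta|\le2r). \tag{10}$$

For $|h|\le1/2$ we have

$$|\operatorname{Re}h|\le2|\operatorname{Re}\sinh h|=2|a|^{-1/2}\,|\sin(\tfrac12\arg a)|\le2|a|^{-3/2}D(a).$$

Since $|a|^{-1/2}=|\sinh h|\le2R\gamma$, the second part of Eq. (8) follows.

Finally let $P(\delta)=\max_j\operatorname{Re}a_j$. Near a real $\delta$ the roots can be labeled holomorphically, because a fractional power in a Puiseux series would produce nonreal roots at nearby real points. Letting $\operatorname{Im}\delta\to0$ in Eq. (10) gives $|a_j'|\lesssim1/(\gamma^2r)$ on $(-2r,2r)$. Therefore

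$$P(\zeta)-P(0)\lesssim\frac{|\zeta|}{\gamma^2r}$$

on the diameter of the half-disk of radius $2r$. The first step gives the same bound on its arc. The boundary points with $|\zeta|>u$ have harmonic measure $O(\min\{1,|\delta|/u\})$. Integrating over $0<u<2r$ yields

$$P(\delta)\le\frac1{\sin^2\theta_1(\beta_0)}+O\Big(\frac{|\delta|}{\gamma^2r}\ln\frac{er}{|\delta|}\Big).$$

Equation (9) follows from this, Eq. (10), and $|a|\le\max(\operatorname{Re}a,0)+D(a)$. ∎

### D. Zero-free region on the square lattice

The input required by Lemma 1 is proved in Appendices B and C.

**Lemma 2.** *For $d=2$, small $t$ and all large boxes, $Z(\beta,h)\ne0$ whenever $|\beta-\beta_0|\le ct\ell^{-5}$ and $|h|\le t^3$.*

Apply Lemma 1 with $r_0=ct\ell^{-5}$ and $h_0=t^3$. Take $\gamma$ to be the infimum of $g(\beta)$ on the real diameter, so that $\gamma\asymp g$ by (F6). We obtain the scales

$$r\asymp t\ell^{-6},\qquad\varepsilon:=g^2/r\asymp t^{11/4}\ell^6. \tag{11}$$

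For any fixed $R$, every zero with $|\beta-\beta_0|\le Rg$ and $|h|\le Rg$ then satisfies

$$|\operatorname{Re}h|\lesssim\varepsilon,\qquad|\operatorname{Im}h|\ge g-C\varepsilon\ell. \tag{12}$$

Here we used $\theta_1\ge g$ and $g^3\ll\varepsilon$.

## III. Results

### A. 2D lattice gas

**Theorem 1.** *Let $d=2$ and fix $s>0$. For small $t$ and all sufficiently large boxes, the following hold.*

*(a) A temperature edge exists, and every temperature edge satisfies*

$$|\operatorname{Re}\delta_e|\lesssim t^{11/4}\ell^6,\qquad g-Ct^{11/4}\ell^7\le s\operatorname{Im}\delta_e\le Cg.$$

*(b) Fix $A\ge2$ and shift the path to $\beta=\beta_0+u+\delta$, $h=s\delta$. For all $u\in[-t^A,t^A]$ outside a set of relative length at most $1/\ell$,*

$$|s\operatorname{Im}\delta_e-g|\lesssim t^{11/4}\ell^9 .$$

*(c) The heat capacity $\mathcal C$ attains its maximum over $|\delta|\le\beta_c/8$ at a unique point $\delta_*$, and $|\delta_*|\lesssim t^{11/4}\ell^6$. Along a sequence $t\to0$, one has $\delta_*\gtrsim t^{11/4}$.*

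*(d) Consider $C_p$ on the isobar through $(\beta_0,0)$ and $K_T=-\partial v/\partial p$ on the isotherm, both per particle. For fixed $R$, each attains its maximum over $|h|\le Rg$ at a unique point, located at*

$$h=-(3+o(1))\frac{\chi^2}{|\chi_4|},\qquad\text{where}\quad\frac{\chi^2}{|\chi_4|}\asymp t^2. \tag{13}$$

Parts (a) and (c) give the correspondence between the Widom line and the edge:

$$\boxed{\ \frac{|\delta_*-\operatorname{Re}\delta_e|}{\operatorname{Im}\delta_e}\lesssim t^{7/8}\ln^6\frac1t\ } \tag{14}$$

#### 1. Location of the edge

By Eq. (4), (F2), (F5) and (F6),

$$0\le\tilde f(x,h)\lesssim x^2\ln(1/|x|)+|h|^{16/15}\qquad(|x|\le\beta_c/4). \tag{15}$$

Suppose the disk $|\delta|\le Rg$ on the path were zero-free for infinitely many boxes. Equations (5), (6) and (15) would give $F''(0)\le C(Rg)^{-14/15}$, with $C$ independent of $R$. But $f_{\beta h}(\beta_0,0)=0$ by symmetry, so

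$$F''(0)\ge s^2\chi\gtrsim g^{-14/15}. \tag{16}$$

These bounds are incompatible for a large fixed $R$. Thus every large box has a zero with $|\delta|\le Rg$. Zeros are nonreal and come in conjugate pairs, so an edge exists and $\operatorname{Im}\delta_e\le Rg$. The cone (7) gives $|\delta_e|\lesssim g$. Equation (12), with $h=s\delta_e$, now proves (a).

#### 2. Height of the edge

Let the shift $u$ be complex, with $|u|<\rho:=8g/s$. Consider the zeros of $h\mapsto Z(\beta_0+u+h/s,h)$ with $|h|<3g$ and $\operatorname{Im}h>0$. Let $Y(u)$ be the minimum of $2g$ and their imaginary parts.

By Eq. (12), no zero crosses the real axis, and zeros near $|h|=3g$ have $|\operatorname{Im}h|>2g$. So $Y$ is continuous and superharmonic, by the argument used in Lemma 1. Equation (12) also gives

$$V(u):=Y(u)-g+C\varepsilon\ell\ge0 .$$

At $u_0=-i\theta_1(\beta_0)/s$, the point $h=i\theta_1(\beta_0)$ is a zero. Hence $V(u_0)\lesssim\varepsilon\ell$ for large boxes.

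Both $u_0$ and $I=[-t^A,t^A]$ lie in $|u|\le\rho/4$. By the Riesz decomposition, $V$ is a nonnegative harmonic function plus a superposition of Green functions $G(\cdot,w)$ of the disk. For the harmonic part and for $|w|\ge\rho/2$, Harnack's inequality bounds the values on $I$ by a constant times the value at $u_0$. For $|w|<\rho/2$, we have $G(u_0,w)\ge c$, while the mean of $G(\cdot,w)$ over $I$ is at most $1+\ln(2\rho/t^A)$. Consequently

$$\frac1{|I|}\int_IV\,du\lesssim\ell\,V(u_0)\lesssim\varepsilon\ell^2 .$$

By Markov's inequality, $V\lesssim\varepsilon\ell^3$ outside a fraction $1/\ell$ of $I$. For such $u$ there is a zero with $0<s\operatorname{Im}\delta\le g+O(\varepsilon\ell^3)$, and the edge is no higher. Equations (7) and (12) give the lower bound. This proves (b).

#### 3. Heat-capacity maximum

By Eq. (7), a real $\delta\ne0$ with $|\delta|\le\beta_c/8$ is the center of a zero-free disk of radius $c|\delta|$. Equations (5), (6) and (15) give $F''(\delta)\lesssim|\delta|^{-14/15}$. Comparison with Eq. (16) confines the maximum of $\mathcal C$ to $|h|\le Rg$ for some fixed $R$.

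By Eq. (8), each real point within $O(g)$ of $(\beta_0,0)$ is the center of a zero-free polydisk, with radii $cr$ in $\beta$ and $cg$ in $h$. There $\operatorname{Re}\tilde f\lesssim t^2$ by Eqs. (5) and (15). The Borel-Carathéodory and Cauchy inequalities give, at such real points,

$$|\partial_\beta^j\partial_h^k\tilde f|\lesssim t^2r^{-j}g^{-k} \tag{17}$$

for each fixed $j,k$. Note that $\chi\asymp t^2/g^2$.

We also need the peak to have nonzero curvature. Put $w^2=6\chi/|\chi_4|$. In a finite box, (F1) gives

$$m=\frac1N\sum_j\frac{2h}{\theta_j^2+h^2},\qquad\chi=\frac2N\sum_j\theta_j^{-2},\qquad\chi_4=-\frac{12}N\sum_j\theta_j^{-4}.$$

Jensen's inequality with weights proportional to $\theta_j^{-2}$ yields $m\ge\chi h/(1+h^2/w^2)$, and this passes to the limit. At $h=w$, (F2) and (F6) give $\chi w\lesssim w^{1/15}$, so $w\lesssim g$. Together with Eq. (17), this shows that $|\chi_4|\asymp\chi/g^2$.

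Set $y=h/g$ and $q(y)=f_{hh}(\beta_0,gy)/\chi$. On $[-R,R]$, the function $q$ is even, is nonincreasing in $|y|$, and has bounded derivatives. Also $q''(0)=g^2\chi_4/\chi\le-c$.

Let $b(y)$ be any perturbation whose $C^2$ norm tends to zero. Every maximizer of $q+b$ then tends to $0$, and $q+b$ is strictly concave on a fixed neighborhood of $0$. The maximizer is therefore unique, and the mean value theorem gives

$$y_*=(1+o(1))\,\frac{b'(0)}{|q''(0)|}. \tag{18}$$

On the path, $F''=s^2f_{hh}+2sf_{\beta h}+f_{\beta\beta}$. By Eq. (17), $\mathcal C/(\beta_0^2s^2\chi)=q+b$ with $\|b\|_{C^2}\lesssim g/r$. Hence $|\delta_*|=g|y_*|/s\lesssim\varepsilon$.

Derivatives of $f$ that are odd in $h$ vanish at $h=0$, so

$$b'(0)=\frac gs\Big(\frac{3\,\partial_\beta\chi}{\chi}+\frac2{\beta_0}+\frac{f_{\beta\beta\beta}}{s^2\chi}\Big).$$

The last term is $O(g^2/r^3)=o(1)$. Since $\ln\chi=\frac74\ln(1/t)+O(1)$, we have $\partial_\beta\chi/\chi\ge1/t$ along a sequence $t\to0$. On this sequence Eq. (18) gives $\delta_*\gtrsim g^2/t\asymp t^{11/4}$. This proves (c).

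#### 4. Maxima of $C_p$ and $K_T$

The volume per particle is $v=2/(1+m)$, so Eq. (2) gives

$$K_T=\frac{2\beta f_{hh}}{(1+m)^3}.$$

Along an isobar $h(\beta)$, we have $C_p=-\beta^2d^2\ln z/d\beta^2=-2\beta^2h''$. Differentiating Eq. (2) twice gives

$$h'=\frac{S}{\beta(1+m)},\qquad C_p=\frac{2\beta^2\,(f_{hh}h'^2+2f_{\beta h}h'+f_{\beta\beta})}{1+m},$$

where $S=f+h-\beta f_\beta$. At $(\beta_0,0)$, $S$ is the entropy per site, which has a positive limit as $t\to0$. The isobar can therefore be parametrized by $y\in[-R,R]$, with $\beta-\beta_0=O(g)$.

By Eq. (17), $S$ differs from its value at $y=0$ by $O(t^2/r)=o(g/r)$ in $C^2$. Up to constant positive factors, both response functions thus equal

$$q(y)\Big[1+\chi g\int_0^yq\Big]^{-3}+O(g/r)$$

in $C^2$. Since $g/r\ll\chi g\asymp t^{1/8}$, Eq. (18) applies with $b'(0)=-(3+o(1))\chi g$. This gives Eq. (13) and completes the proof of Theorem 1. ∎

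### B. Lattice gas in any dimension

Without the planar exponents, we measure distances by the half-width $W$ of the susceptibility peak. It is the smallest $h>0$ with $f_{hh}(\beta_0,h)=\chi/2$.

The finite-volume version $F_N$ of $F$ satisfies, by Hadamard factorization,

$$F_N''(\delta)=-\frac1N\sum_k\frac1{(\delta-\delta_k)^2}. \tag{19}$$

Thus $|\delta_k|^{-2}$ is the size of a zero's contribution to the heat capacity at $\delta=0$.

**Theorem 2.** *Let $d\ge2$, and fix $s>0$ and a sufficiently large $R$. As $N\to\infty$ and then $t\to0$, the following hold.*

*(a) For every continuous function $\varphi$ of compact support,*

$$\sum_k\varphi(s\delta_k/W)-\sum_{j,\pm}\varphi(\pm i\theta_j/W)=o(N\chi W^2).$$

*(b) Every maximizer of $\mathcal C$ over $|\delta|\le RW$ is $o(W)$.*

*(c) One has $\sum_{|\delta_k|\le RW}|\delta_k|^{-2}\gtrsim N\chi$. For each fixed $\kappa>0$, the zeros with $|\operatorname{Re}\delta_k|>\kappa W$ carry a vanishing fraction of this sum.*

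#### 1. Separation of scales

By (F2), $\chi W/2\le m(\beta_0,W)\le m(\beta_c,W)\le1$. Hence $W\to0$, and then $\chi W\to0$ by (F4).

By (F3), the zero-field susceptibility is at most $2\chi$ for $|\beta-\beta_0|\le1/(4d\chi)$. The correlations there are bounded by the critical ones, which tend to zero at large distance. So $f_{\beta\beta}=o(\chi)$ on this interval. Equation (4) becomes

$$0\le\tilde f(x,h)\le\chi\,[h^2+o(1)x^2]\qquad\big(|x|\le1/(8d\chi)\big). \tag{20}$$

This range of $x$ is much longer than $W$.

#### 2. Distribution of zeros

Take any sequence $t_n\to0$, with boxes large enough that finite-size corrections to the real quantities below are negligible. It suffices to prove the claims along a subsequence. Define

$$u_n(\tau,\eta)=\frac{N^{-1}\ln|Z(\beta_0+W\tau,W\eta)|-f(\beta_0,0)-Wf_\beta(\beta_0,0)\operatorname{Re}\tau}{\chi W^2}.$$

By Eqs. (5) and (20), $u_n\le(\operatorname{Re}\eta)^2+o(1)$ locally uniformly in $\mathbb C^2$, and $u_n\ge-o(1)$ at real points. For real $\eta$, the function $u_n$ is convex in real $\tau$, and these bounds hold on arbitrarily long intervals. Therefore $u_n(\tau,\eta)-u_n(0,\eta)\to0$ at real points.

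For real $\tau$, (F1) makes $u_n(\tau,\cdot)$ harmonic off the imaginary axis. By Harnack's theorem these functions form a normal family. Pass to a subsequence on which $u_n(0,\cdot)\to U$. A harmonic function that is even in $\operatorname{Im}\eta$ is determined by its values on the real axis. Hence $u_n(\tau,\cdot)\to U$ for every real $\tau$.

Now fix $\eta$ off the imaginary axis. The function $u_n(\cdot,\eta)$ is subharmonic, so in a half-disk of radius $\rho$ it is bounded by the Poisson integral of its boundary values. Let $n\to\infty$ using Fatou's lemma, and then let $\rho\to\infty$. The upper bound on the arc is independent of $\rho$, while its harmonic measure tends to zero. We obtain

$$\limsup_nu_n(\tau,\eta)\le U(\eta)\qquad\text{for every complex }\tau. \tag{21}$$

The restriction to the path, $v_n(\eta)=u_n(\eta/s,\eta)$, is subharmonic and locally bounded above, with $v_n(0)\to0$. Along a subsequence it converges in $L^1_{\rm loc}$ to a subharmonic function $v$. Moreover $\limsup v_n\le v$, with equality almost everywhere [22].

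Equation (21) gives $v\le U$ off the imaginary axis. Convergence at real points gives $v(\pm1)\ge U(\pm1)$. By the maximum principle, $v=U$ in both half-planes.

The same compactness theorem applies to $u_n(0,\cdot)$, so $v_n$ and $u_n(0,\cdot)$ have the same limit in $L^1_{\rm loc}(\mathbb C)$. Their Laplacians are $2\pi/(N\chi W^2)$ times the counting measures of the two sets of zeros. This proves (a).

#### 3. The peak and the zeros that produce it

By Eq. (7), $v_n$ is harmonic in fixed sectors around the two real half-axes, so its derivatives converge there. Hence

$$F''(Wy/s)/(s^2\chi)\to U''(y)$$

locally uniformly for real $y\ne0$. On $y>0$, the even function $U''$ is analytic, nonincreasing and at most $1$, with $U''(1)=1/2$. It follows that $U''(y)<1$ for every $y\ne0$. Since $F''(0)\ge s^2\chi$, this proves (b). It also gives

$$F_N''(0)-F_N''(W/s)\ge(\tfrac12-o(1))\,s^2\chi. \tag{22}$$

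For $\rho\ge W$, Jensen's formula and Eq. (5) bound the number of zeros in $|\delta|\le\rho$ by $CN\chi\rho^2$. For $\rho\le c/\chi$ this uses Eq. (20). For larger $\rho$ it uses the bound $|F_N'|\le d+s$ on the real axis.

Insert Eq. (19) into Eq. (22). A zero with $|\delta_k|>RW$ contributes $O(W|\delta_k|^{-3}/N)$, and all such zeros together contribute at most $C\chi/R$. A zero with $|\delta_k|\le RW$ contributes $O(|\delta_k|^{-2}/N)$, because Eq. (7) gives $|\delta_k-W/s|\gtrsim|\delta_k|$. The constants here do not depend on $R$, so the first claim of (c) follows for large $R$.

By (a), the zeros in this window with $|\operatorname{Re}\delta_k|>\kappa W$ number $o(N\chi W^2)$. Their total weight is therefore $o(N\chi)$. ∎

## IV. Discussions

### A. Origin and accuracy of the correspondence

Both proofs rest on a separation of scales. The peak is crossed within a distance $g$ or $W$, while the system changes thermally over a much longer distance. A path transverse to the coexistence line therefore sees the LY zeros of a single isotherm, up to small corrections. In this sense the temperature and fugacity zeros are slices of one cluster, as proposed in Ref. [6].

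In two dimensions, the corrections have a definite order:

| Feature | Position in $h$ | Relative to the edge height |
|---|---|---|
| Fugacity-edge projection and maximum of $f_{hh}$ | $0$ | $0$ |
| Temperature-edge projection and maximum of $\mathcal C$ | $O(t^{11/4}\ell^6)$ | $O(t^{7/8}\ell^6)$ |
| Maxima of $C_p$ and $K_T$ | negative, of exact order $t^2$ | exact order $t^{1/8}$ |

By Theorem 1(c), the exponent $11/4$ for the bundle formed by the first two rows cannot be increased. The larger displacement in the last row comes from the factor $(1+m)^{-3}$. Such density factors are known to shift extreme lines in the scaling theory of asymmetric fluids [23]. Here the sign and order of the shift are proved. Its small relative exponent means that $C_p$ and $K_T$ approach these edge projections very slowly.

### B. Limits of the results

Our zeros are those of the grand partition function. We do not treat the isothermal-isobaric zeros used in Ref. [6] for the van der Waals fluid and water.

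The condition $s\ne0$ excludes scans at fixed $h$, including the temperature scan of the $8\times8$ lattice in Ref. [6]. Such scans have no separation of scales. Scaling theory then assigns separate amplitudes to the peak and to the edge projection [10], so we do not expect Eq. (14) to extend to them.

The lower bound in Theorem 1(c) concerns the width of the bundle. We have no lower bound on $|\delta_*-\operatorname{Re}\delta_e|$ itself, and we do not expect the logarithms to be optimal. For $d\ge3$, Theorem 2 does not exclude zeros of vanishing weight away from the vertical line. Lemma 1 holds in every dimension, but we have its inputs, Lemma 2 and (F6), only in the plane.

## V. Conclusion

The correspondence between Widom lines and LY edges is an asymptotic theorem for the planar lattice gas, along every straight path transverse to the coexistence line. The relative error for the heat capacity along such a path is at most of order $t^{7/8}\ln^6(1/t)$. For $C_p$ and $K_T$ it is of exact order $t^{1/8}$. In three and higher dimensions, the correspondence holds for the zeros that produce the heat-capacity peak, with no assumption on critical exponents.

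## Appendix A: Ruelle's cone

Put $a=e^{-2\beta}$, with $\operatorname{Re}\beta>0$. Up to a nonzero factor, $Z$ is obtained by Asano contraction of the bond polynomials $1+a(\zeta_1+\zeta_2)+\zeta_1\zeta_2$, evaluated at $\zeta_x=e^{-2h}$. If each bond polynomial is nonzero for $|\zeta_1|,|\zeta_2|<\rho\le1$, the contracted polynomial is nonzero for $|\zeta_x|<\rho^{2d}$ [11].

A zero of a bond polynomial satisfies $|\zeta_2|\,|a+\zeta_1|=|1+a\zeta_1|$. For $|\zeta_1|<1$,

$$|a+\zeta_1|\le|1+\bar a\zeta_1|\le|1+a\zeta_1|\Big(1+\frac{2|\operatorname{Im}a|}{1-|a|}\Big).$$

We may therefore take $1/\rho$ equal to the last bracket. With the symmetry $h\to-h$, every zero of $Z$ obeys $|\operatorname{Re}h|\le2d\,|\operatorname{Im}a|/(1-|a|)$. This gives Eq. (7).

## Appendix B: Energy fluctuations in a block

Here $d=2$, and all measures have zero field. Let $L=\lceil\ell/t\rceil$, and divide the box into a rectangular grid of blocks with sides between $L$ and $2L$. Put $e_c=f_\beta(\beta_c,0)$.

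Let $V$ be a union of at most eight blocks. Take any set of bonds touching $V$ that includes all bonds inside $V$, and let $X$ be the sum of $\sigma_x\sigma_y-e_c/2$ over this set. We show that for $|\delta|\le ct\ell^{-5}$ and $|h|\le t^3$,

$$\Big\langle\big|e^{\delta X+h\sum_{x\in V}\sigma_x}-1\big|\Big\rangle_{\beta_0}\le10^{-3}, \tag{B1}$$

whatever spins are fixed outside $V$.

**One critical square.** Let $Q$ be a square of side $k$, and let $Q_j$ be the concentric square of side $jk$. Let $E_Q$ be the sum of $\sigma_x\sigma_y$ over the $2k^2$ bonds pointing right or up from sites of $Q$. We claim that for $|a|\le\beta_c/2$ and any spins $\eta$ fixed outside $Q_7$,

$$\langle e^{aE_Q}\rangle^\eta_{\beta_c}\le C\langle e^{aE_Q}\rangle_{\beta_c}\le Ce^{k^2[f(\beta_c+a,0)-f(\beta_c,0)]}. \tag{B2}$$

The middle expectation is in infinite volume. The first inequality is trivial for bounded $k$, so in proving it we take $k$ large.

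Use the Edwards-Sokal coupling [24], in which each bond with equal spins is open with probability $1-e^{-2\beta_c}$. Let $n_Q$ count the open bonds among those in $E_Q$, and put

$$H=\Big(\frac{e^{2(\beta_c+a)}-1}{e^{2\beta_c}-1}\Big)^{n_Q}.$$

Given the spins, $H$ has mean $e^{a(E_Q+2k^2)}$. It is a positive monotone function of the bonds.

Write $\phi^\eta$ for the bond law with boundary spins $\eta$. Write $\phi^1$, $\phi^0$ and $\phi$ for the wired, free and infinite-volume critical random-cluster measures. Comparing single-bond conditional probabilities shows that $\phi^\eta$ is stochastically dominated by $\phi^1_{Q_7}$, also after conditioning on some bonds.

We use the crossing theorem of Ref. [25]. An annulus of fixed aspect ratio contains an open circuit with probability at least $c$, under any random-cluster boundary condition. The same holds for a dual circuit.

If $H$ is increasing, conditioning on the outermost open circuit in $Q_7\setminus Q_3$ gives

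$$\phi[H]\ge c\,\phi^1_{Q_7}[H]\ge c\,\phi^\eta[H].$$

If $H$ is decreasing, let $\mathcal D$ be the event of a dual circuit in $Q_7\setminus Q_5$. Given the bonds of $E_Q$, it has $\phi^\eta$-probability at least $c$. Inside the outermost such circuit the measure is free. Hence

$$c\,\phi^\eta[H]\le\phi^\eta[H1_{\mathcal D}]\le\phi^0_{Q_5}[H]\le C\phi[H],$$

where the last step uses a dual circuit in $Q_5\setminus Q_3$. This proves the first inequality of Eq. (B2).

For the second, tile a square $Q'$ of side $nk$ by translates of $Q$. The FKG inequality for $\phi$ gives $\langle e^{aE_Q}\rangle_{\beta_c}^{n^2}\le\langle e^{aE_{Q'}}\rangle_{\beta_c}$. The logarithm of the right side is $n^2k^2[f(\beta_c+a,0)-f(\beta_c,0)]+O(nk)$. Let $n\to\infty$.

Put $X_Q=E_Q-e_ck^2$. By (F5) and Eq. (B2), $\langle e^{aX_Q}\rangle^\eta_{\beta_c}\le C\exp[Ca^2k^2\ln(1/|a|)]$. This exponent is bounded when $|a|\le(2k)^{-2}$. For $|a|>\beta_c/2$ we can use $|X_Q|\le4k^2$ instead. Thus, for all real $a$,

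$$\langle e^{aX_Q}\rangle^\eta_{\beta_c}\le Ce^{Ca^2\lambda_Q^2},\qquad\lambda_Q=k\sqrt{\ln2k}. \tag{B3}$$

**A union of blocks.** In each block of $V$, take the maximal dyadic squares $Q$ for which $Q_9$ lies in the block. They cover all but $O(L)$ sites. Those of side $k$ lie within $O(k)$ of the block boundary, so there are $O(L/k)$ of them. Therefore

$$X=\sum_QX_Q+O(L),\qquad\lambda:=\sum_Q\lambda_Q\lesssim L(\ln L)^{3/2}.$$

Hölder's inequality with exponents $\lambda/\lambda_Q$, together with Eq. (B3), gives

$$\langle e^{aX}\rangle_{\beta_c}\le Ce^{Ca^2L^2\ln^3L} \tag{B4}$$

for any spins outside $V$.

**Passage to $\beta_0$.** Let $X_0$ be the choice of $X$ that contains all bonds touching $V$, so that $X-X_0=O(L)$. The measure in $V$ at $\beta_0$ has density $e^{-tX_0}/\langle e^{-tX_0}\rangle_{\beta_c}$ relative to the critical one. By Cauchy-Schwarz, $1/\langle e^{-tX_0}\rangle_{\beta_c}\le\langle e^{tX_0}\rangle_{\beta_c}$.

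Since $t^2L^2\ln^3L\lesssim\ell^5$, Eq. (B4) yields $\langle e^{t|X|}\rangle_{\beta_0}\le e^{C\ell^5}$. Jensen's inequality then gives

$$\langle e^{|\delta X|}\rangle_{\beta_0}\le e^{C\ell^5|\delta|/t}\qquad(|\delta|\le t).$$

The field term is at most $32L^2t^3=o(1)$. Using $|e^w-1|\le e^{|w|}-1$ and choosing $c$ small proves Eq. (B1).

## Appendix C: Absence of zeros

We prove Lemma 2 by a quantitative form of the Dobrushin-Shlosman principle that strong mixing excludes zeros [26]. Mixing comes from the inequality of Ding, Song and Sun [27, Corollary 1.3]: in arbitrary real fields, the covariance of two spins is at most their zero-field correlation. Reference [14] uses the same inequality at real temperature.

For a union of blocks $U$, define

$$\Phi_U=\delta\sum_{\langle xy\rangle\text{ touching }U}(\sigma_x\sigma_y-e_c/2)+h\sum_{x\in U}\sigma_x,\qquad A_U(\eta)=\langle e^{\Phi_U}\rangle_U^\eta .$$

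The expectation is at $(\beta_0,0)$, with spins $\eta$ fixed on the rest of the box. When $U$ is the whole box, $A_U$ is a nonzero multiple of $Z(\beta_0+\delta,h)$.

We prove two statements by induction on the number of blocks in $U$:

1. $A_U(\eta)\ne0$ for all $\eta$.
2. $|A_U(\eta)/A_U(\eta')-1|\le0.01$ if $\eta$ and $\eta'$ differ only in one block $B$ outside $U$.

Both hold for empty $U$. For a nonempty union $V\subset U$ of at most eight blocks, the Markov property gives

$$A_U(\eta)=\big\langle e^{\Phi_U-\Phi_{U\setminus V}}A_{U\setminus V}(\sigma)\big\rangle_U^\eta .$$

Let $A_*$ be the value of $A_{U\setminus V}$ when all spins of $V$ are $+1$, and put $J=A_{U\setminus V}(\sigma)/A_*$. By induction, $A_*\ne0$ and $|J-1|\le1.01^8-1<0.09$. Equation (B1) gives

$$|A_U(\eta)/A_*-\langle J\rangle_U^\eta|\le0.0011. \tag{C1}$$

Hence $|A_U(\eta)/A_*|\ge0.9$, which proves statement 1.

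For statement 2, let $V$ consist of the blocks of $U$ among the eight neighbors of $B$. If there are none, then $A_U(\eta)=A_U(\eta')$. Otherwise $A_*$ and the function $J$ are the same for $\eta$ and $\eta'$, because $B$ does not touch $U\setminus V$. Moreover, $J$ depends only on the spins in the set $\Sigma$ of sites of $V$ adjacent to $U\setminus V$. These sites are at distance at least $L$ from $B$.

Raising all spins of $B$ to $+1$ increases the field by at most $2\beta_0$ at $O(L)$ sites next to $B$. By the covariance inequality and (F5), this raises $\langle\sigma_x\rangle$ by $O(Le^{-4tL})$ for each $x\in\Sigma$. Couple both boundary conditions monotonically to this raised one. The two laws of the spins in $\Sigma$ then have total variation distance

$$O(L^3e^{-4tL})=O(t\ell^3),$$

which is below $0.01$ for small $t$. It follows that $|\langle J\rangle_U^\eta-\langle J\rangle_U^{\eta'}|\le0.0018$. With Eq. (C1),

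$$\Big|\frac{A_U(\eta)}{A_U(\eta')}-1\Big|\le\frac{0.0018+2(0.0011)}{0.9}<0.01 .$$

This closes the induction and proves Lemma 2. ∎

## References

[1] L. Xu *et al.*, Proc. Natl. Acad. Sci. USA **102**, 16558 (2005).

[2] V. V. Brazhkin and V. N. Ryzhov, J. Chem. Phys. **135**, 084503 (2011).

[3] Y. Xu and M. Baggioli, arXiv:2610.39986.

[4] C. N. Yang and T. D. Lee, Phys. Rev. **87**, 404 (1952); T. D. Lee and C. N. Yang, *ibid.* **87**, 410 (1952).

[5] M. E. Fisher, in *Lectures in Theoretical Physics*, Vol. 7C (University of Colorado Press, 1965).

[6] X.-Y. Ouyang, Q.-J. Ye and X.-Z. Li, *Complex phase diagram and supercritical matter*, arXiv:2303.16784.

[7] M. Ou, X. Zhang and Z.-Y. Nie, arXiv:2608.09980.

[8] C. Itzykson, R. B. Pearson and J.-B. Zuber, Nucl. Phys. B **220**, 415 (1983); M. A. Stephanov, Phys. Rev. D **73**, 094508 (2006).

[9] G. Basar and V. V. Skokov, arXiv:2606.12622.

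[10] D. A. Clarke *et al.*, arXiv:2601.04782.

[11] D. Ruelle, Phys. Rev. Lett. **26**, 303 (1971).

[12] S. Ott, Commun. Math. Phys. **377**, 675 (2020).

[13] J. Jiang and C. M. Newman, Commun. Pure Appl. Math. **77**, 1224 (2024).

[14] N. Borgnia, J.-H. Chung and J. Shapiro, arXiv:2609.25348.

[15] R. B. Griffiths, J. Math. Phys. **8**, 478 and 484 (1967); R. B. Griffiths, C. A. Hurst and S. Sherman, *ibid.* **11**, 790 (1970).

[16] J. L. Lebowitz, Commun. Math. Phys. **35**, 87 (1974); M. Aizenman, *ibid.* **86**, 1 (1982); M. Aizenman, D. J. Barsky and R. Fernández, J. Stat. Phys. **47**, 343 (1987).

[17] C. N. Yang, Phys. Rev. **85**, 808 (1952); M. Aizenman, H. Duminil-Copin and V. Sidoravicius, Commun. Math. Phys. **334**, 719 (2015).

[18] L. Onsager, Phys. Rev. **65**, 117 (1944); A. Messager and S. Miracle-Solé, J. Stat. Phys. **17**, 245 (1977).

[19] T. T. Wu, B. M. McCoy, C. A. Tracy and E. Barouch, Phys. Rev. B **13**, 316 (1976).

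[20] F. Camia, C. Garban and C. M. Newman, Probab. Theory Relat. Fields **160**, 175 (2014).

[21] E. Vesentini, Boll. Unione Mat. Ital. (4) **1**, 427 (1968); M. D. Bronshtein, Sib. Math. J. **20**, 347 (1979).

[22] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Theorem 4.1.9.

[23] Y. C. Kim, M. E. Fisher and G. Orkoulas, Phys. Rev. E **67**, 061506 (2003).

[24] G. Grimmett, *The Random-Cluster Model* (Springer, 2006).

[25] H. Duminil-Copin, C. Hongler and P. Nolin, Commun. Pure Appl. Math. **64**, 1165 (2011).

[26] R. L. Dobrushin and S. B. Shlosman, J. Stat. Phys. **46**, 983 (1987).

[27] J. Ding, J. Song and R. Sun, Probab. Theory Relat. Fields **186**, 477 (2023); arXiv:2107.09243.
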